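\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kk}{\mathcal K}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title{The scaling limit of cycle-rooted spanning forests with arbitrary cycle weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider cycle-rooted spanning forests on graphs embedded in a compact surface, assuming that the random walk converges to Brownian motion up to a time change. For every bounded continuous weight on the cycles we give a necessary and sufficient condition for the cycles to converge to a random finite family of disjoint simple loops. The limit is given by an explicit formula in terms of one conformally invariant measure on loops, which on the sphere is the $\SLE_2$ loop measure.

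As a consequence we prove the conjecture of Kassel and Kenyon that the cycle of a cycle-rooted spanning tree, weighted by the square of the curvature it encloses, does not shrink to a point. This holds for all approximations of bounded energy. We show by example that the invariance principle alone is not enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The scaling limit of a critical lattice model is expected to forget the lattice. For loop-erased random walk in the plane this principle holds in a strong form: the limit is $\SLE_2$ as soon as the underlying walk converges to Brownian motion \cite{YY}. In this work we study a relative of the uniform spanning tree which lives on a surface and is sensitive to its curvature. We compute its scaling limit, and we determine exactly when the same principle holds for it.

A \emph{cycle-rooted spanning forest} (CRSF) of a graph is a spanning subgraph with exactly one cycle in each component. A connected one is a \emph{cycle-rooted spanning tree} (CRST). Given a function $\alpha\ge0$ on cycles, we weight a CRSF by the product of its conductances times $\prod_\gamma\alpha(\gamma)$. For a graph embedded in a surface $\Sigma$, the cycles then form a random family of disjoint loops.

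Kassel and Kenyon \cite{KK} studied three such laws. The law $\P^n_{nonc}$ corresponds to the indicator of noncontractible cycles. The law $\P^n_{LC}$ corresponds to $\alpha=2-2\cos\theta$, where $e^{i\theta}$ is the Levi-Civita holonomy. When $\Sigma$ is a disk, $\P^n_{LC^0}$ is the law of the cycle of a CRST weighted by $\theta^2$, the square of the enclosed curvature. Their main theorem \cite[Theorem 20]{KK} asserts that the last two laws have universal limits as the mesh goes to zero. The limits are not identified, and the limit of $\P^n_{LC^0}$ is allowed to charge loops reduced to a point. That it does not is \cite[Conjecture 21]{KK}.

Our results can be stated informally as follows.

\begin{theorem*}[see Theorems \ref{cycle}, \ref{main}, \ref{LC0} and \ref{sle}]
Suppose that the random walk on $\G_n$ converges to Brownian motion on $\Sigma$ up to a time change.
\begin{enumerate}
\item Suitably normalized, the measure on cycles induced by CRSTs converges to a conformally invariant infinite measure $\lambda$ on simple loops. On the sphere $\lambda$ is the $\SLE_2$ loop measure.
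\item For any bounded continuous weight $\alpha$, the cycles of the CRSF converge if and only if a certain sum over single small cycles is negligible. The limit is then
\[
\frac1Z\sum_k\frac1{k!}\prod_{j=1}^k\alpha(\gamma_j)\,\psi(\gamma_j,\gamma_1\cup\dots\cup\gamma_{j-1})\,\lambda(d\gamma_j),
\]
where $\psi$ is an explicit function of the Brownian loop measure. The same holds with a wired boundary.
\item On a disk with Gaussian curvature $\Kk\not\equiv0$ and Dirichlet Green function $G$, for every approximation of bounded energy, $\P^n_{LC^0}$ converges to
\[
\P_{LC^0}(d\gamma)=\frac{\theta(\gamma)^2\,\lambda(d\gamma)}{\iint G(x,y)\Kk(x)\Kk(y)\,dx\,dy}.
\]
In particular the limit is a nondegenerate simple loop.
\end{enumerate}
\end{theorem*}

For ordinary approximations, such as conformal images of the square grid, the condition in (2) holds whenever $\alpha=O(\diam^p)$ with $p>2$, and the exponent $2$ is sharp. This includes the weights coming from any smooth $U(1)$- or $\mathrm{SU}(2)$-connection. Thus we answer Questions 1 and 8 of \cite{KK}, which ask for a direct definition of the limits and for the case of general weights.

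Some condition on small cycles is unavoidable. In Section \ref{example} we give conformally approximating sequences along which $\P^n_{LC}$ has no limit and $\P^n_{LC^0}$ puts any prescribed mass on a point. So \cite[Theorem 20]{KK} needs an extra hypothesis, and the conjecture must be understood as a statement about the limit along ordinary approximations. This is what (3) proves.

The closest later work concerns the topological setting, where small cycles have weight zero. Benoist and Dub\'edat \cite{BD} obtained the limit of the noncontractible cycle in a square grid annulus, and built from it a conformally covariant loop measure. By the uniqueness theorem of Baverez and Jego \cite{BJ} it is Zhan's $\SLE_2$ loop measure \cite{Zh}. Finski \cite{Fi} related the partition functions of flat connections to analytic torsion. Berestycki, Laslier and Ray \cite{BLR} proved convergence of wired noncontractible CRSFs under an invariance principle and a uniform crossing estimate, without an explicit description of the limit. They treat the whole forest and allow nonreversible walks, which we do not. On the other hand we need no crossing estimate, and we allow contractible cycles and free boundaries.

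The proof does not use laminations or the convergence of loop-erased random walk. Its first ingredient is an inequality valid in every network: the CRSTs whose cycle meets two given sets have normalized weight at most twice the effective conductance between these sets. This gives tightness and all our estimates on small cycles. The second is an identity between the second moments of winding numbers under $\lambda$ and under the Brownian loop measure. To show that this identity determines $\lambda$ we use the Green function test, a method due to Cai \cite{Cai}, which was applied in \cite{CCLS} to universality in three dimensions.

Section \ref{finite} contains the results on finite graphs. Section \ref{potential} derives the potential theory we need from the invariance principle. The main statement is proved in Section \ref{scaling}. Section \ref{properties} identifies $\lambda$ and gives some properties of the limits, and Section \ref{questions} lists open questions.

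\section{Cycles on a finite graph}\label{finite}

\subsection{Weights}

Let $\G=(V,E)$ be a finite connected simple graph with conductances $c>0$, and let $\Delta$ be its Laplacian. We write $c(v)$ for the total conductance at a vertex $v$, and $c(\eta)$ for the product of the conductances in a subgraph $\eta$. Cycles are simple and unoriented, and have at least three edges. We often identify a subgraph with its vertex set. Effective conductance and resistance are denoted by $\Cc(A,B)$ and $R(A,B)$, with $R=0$ for sets which meet.

For nonempty $A\subset V$ let $F(A)=\det\Delta_{V\setminus A}$, the weight of the spanning forests rooted on $A$. Let $\kappa=F(\{v\})$ be the weight of the spanning trees. Define
\[
\lambda(\gamma)=\frac{c(\gamma)F(\gamma)}{\kappa},\qquad
\psi(A,B)=\one_{A\cap B=\emptyset}\,\frac{\kappa\,F(A\cup B)}{F(A)F(B)},\qquad \psi(A,\emptyset)=1 .
\]
Thus $\kappa\lambda(\gamma)$ is the weight of the CRSTs with cycle $\gamma$.

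In a CRSF \emph{wired} on a set $K$, each component is either a unicycle avoiding $K$ or a tree containing one vertex of $K$. The weight of those with cycles $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ is $c(\Gamma)F(K\cup\Gamma)$. Dividing by $F(K)$, or by $\kappa$ when $K=\emptyset$, we obtain the telescoping product
\begin{equation}\label{W}
W^K(\Gamma)=\prod_{j=1}^k\lambda(\gamma_j)\,\psi(\gamma_j,K\cup\gamma_1\cup\dots\cup\gamma_{j-1}).
\end{equation}
The value $k=0$ is allowed only when $K\neq\emptyset$.

Let $m$ be the random walk loop measure on oriented unrooted loops \cite{LeJ}. Write $m(A,B;K)$ for the mass of the loops which meet $A$ and $B$ and avoid $K$. For $K\ne\emptyset$ the loops avoiding $K$ have mass $\sum_{v\notin K}\log c(v)-\log F(K)$. Inclusion-exclusion then gives
\begin{equation}\label{restr}
\psi(A,K\cup B)=\psi(A,K)\,\phi^K(A,B),\qquad\text{where }\ \phi^K(A,B)=\one_{A\cap B=\emptyset}\,e^{-m(A,B;K)} .
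\end{equation}
In particular $\psi$ is decreasing in each of its nonempty arguments.

Let $\omega$ be a one-form, and $\omega(\ell)$ its integral along a loop $\ell$. Forman's theorem \cite{Fo,Ke} expands the determinant of the Laplacian twisted by $e^{i\omega}$ as a sum over CRSFs. Comparing it with the expansion of $\log\det$ over loops gives, for $K\neq\emptyset$,
\begin{equation}\label{forman}
\sum_\Gamma W^K(\Gamma)\prod_{\gamma\in\Gamma}(2-2\cos\omega(\gamma))=\exp\int_{\ell\cap K=\emptyset}(1-\cos\omega(\ell))\,m(d\ell).
\end{equation}

Let $H_B(a,\cdot)$ be the hitting distribution of $B$ from $a$.

\begin{lemma}\label{chi}
For disjoint nonempty sets, $\psi(A,B)/R(A,B)$ is decreasing in $A$ and $B$, and
\[
2-\sum_{b\in B}\max_{a\in A}H_B(a,b)\le\frac{\psi(A,B)}{R(A,B)}\le1 .
\]
\end{lemma}

\begin{proof}
Give the functions modulo constants the Dirichlet inner product. For $A=\{a_0,\dots,a_p\}$ let $u_i$ solve $\Delta u_i=\one_{a_i}-\one_{a_0}$, $1\le i\le p$. Adding edges $a_0a_i$ of conductance tending to infinity, the matrix determinant lemma shows that $F(A)/\kappa$ is the Gram determinant of the $u_i$. Let $\kappa_{A,B}$ be the weight of the spanning trees once $A$ and $B$ are contracted to two points. In the same way, $\kappa_{A,B}/\kappa$ is the Gram determinant of the families for $A$ and $B$ taken together. Kirchhoff's formula reads $R(A,B)=F(A\cup B)/\kappa_{A,B}$. Hence
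\[
\psi(A,B)/R(A,B)=\det(I-P_BP_AP_B),
\]
where $P_A$ is the orthogonal projection onto the span of the $u_i$, that is, onto the functions harmonic off $A$.

The operator $P_BP_AP_B$ lies between $0$ and $I$ and increases with $A$. So the determinant is decreasing, and lies between $1-\Tr P_AP_B$ and $1$. Finally $P_A$ is harmonic extension from $A$, so that $1+\Tr P_AP_B=\sum_{a,b}H_B(a,b)H_A(b,a)$.
\end{proof}

\subsection{Erased cycles}

Chronological loop-erasure removes a sequence of cycles from a walk. The next identity is a variant of the classical relation between these cycles and CRSTs; see for example \cite{KW}. We write $T_A$ for the hitting time of $A$.

\begin{lemma}\label{erased}
Let $K\ne\emptyset$. For the walk started at $x$ and stopped on $K$, the expected number of times that the cycle $\gamma$ is erased is $2\lambda(\gamma)\psi(\gamma,K)\P_x(T_\gamma<T_K)$.
\end{lemma}

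\begin{proof}
Let $\eta=(\eta_0,\dots,\eta_p)$ be a simple path from $x$ avoiding $K$. Decompose the walk at its last visits to the $\eta_j$. The expected number of times at which the loop-erasure equals $\eta$ is then the probability of the steps of $\eta$, times the product over $j$ of the expected number of visits from $\eta_j$ to itself before $K\cup\eta[0,j-1]$. By Cramer's rule this is $c(\eta)c(\eta_p)F(K\cup\eta)/F(K)$.

Therefore, if $\eta'$ is a simple path from $x$ to its first vertex on $\gamma$, the expected number of times that $\gamma$ is erased in a given direction, leaving $\eta'$, is $c(\eta')c(\gamma)F(K\cup\gamma\cup\eta')/F(K)$. The sum over $\eta'$ of $c(\eta')F(K\cup\gamma\cup\eta')$ is the weight of the forests rooted on $K\cup\gamma$ in which $x$ is attached to $\gamma$. By Wilson's algorithm it equals $F(K\cup\gamma)\P_x(T_\gamma<T_K)$.
\end{proof}

The number of \emph{crossings} from $A$ to $B$ of a path is the largest $k$ for which it visits $A,B,A,B,\dots$ in this order, $k$ times each. For the stationary walk the mean number of crossings per step tends to $\Cc(A,B)/\sum_vc(v)$. Indeed, a step is the last visit to $A$ before a visit to $B$ with exactly this probability.

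\begin{prop}\label{key}
For disjoint sets $A,B$ in any finite network,
\[
\lambda\{\gamma:\gamma\text{ meets }A\text{ and }B\}\le2\,\Cc(A,B).
\]
\end{prop}

\begin{proof}
Let $f$ be the potential equal to $0$ on $A$ and $1$ on $B$. Put $A'=\{f\le\frac12\}$ and $B'=\{f\ge\frac12\}$. The test functions $(2f-1)^\pm$ show that $\Cc(A',B)+\Cc(B',A)\le4\Cc(A,B)$.

Removing a closed subpath from a path never increases a crossing number. Suppose that the subpath meets both $A$ and $B$. If it is based in $A'$, its removal decreases the number of crossings from $A'$ to $B$. If it is based in $B'$, it decreases the number from $B'$ to $A$. So the number of erased cycles meeting $A$ and $B$ is at most the sum of these two crossing numbers of the walk.

Now join each $v$ to a new vertex $\dagger$ by a conductance $\eps c(v)$, and take $K=\{\dagger\}$. The walk has an independent geometric lifetime of mean $1/\eps$, and $F(K)\sim\eps\kappa\sum_vc(v)$ as $\eps\to0$. Multiply the expectations by $\eps\sum_vc(v)$ and let $\eps\to0$. By Lemma \ref{erased} we get $2\lambda\{\gamma\text{ meets }A\text{ and }B\}\le\Cc(A',B)+\Cc(B',A)$.
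\end{proof}

\subsection{Several walks at once}

The following lemma is due to Cai \cite{Cai}, who obtains $S$ from his entangled multipath loop-erasure. We include a short proof. A \emph{bridge} from $x$ to $y$ is a path between these vertices which avoids $K$, chosen with probability proportional to the product of its transition probabilities.

\begin{lemma}\label{probe}
Let $K\neq\emptyset$ and let $\eta_1,\dots,\eta_k$ be independent bridges, $\eta_i$ going from $x_i$ to $y_i$. There is a random set $S\subset\bigcup\eta_i$ such that, for all $A\subset V$,
\[
\E\,\phi^K(A,S)=\prod_i\P(\eta_i\cap A=\emptyset).
\]
Moreover $S$ is a union of $k$ connected sets, the $i$th of which contains $x_i$ and $y_i$.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus K|$, taking $S=\emptyset$ if $k=0$. Let $v=x_1$. The part of $\eta_1$ up to its last visit to $v$ is independent of everything else. It avoids $A$ with probability $\phi^K(A,\{v\})$, this being a ratio of Green functions at $v$.

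Remove this part, and remove all visits to $v$ from the other paths. A finite list of pieces remains. Given their endpoints, they are independent bridges avoiding $K\cup\{v\}$. Let $S'$ be the set provided for them by the induction hypothesis, and put $S=S'\cup\{v\}$. The identity follows from $\phi^K(A,S)=\phi^K(A,\{v\})\phi^{K\cup\{v\}}(A,S')$. The last assertion holds because each piece of a path through $v$ has an endpoint adjacent to $v$.
\end{proof}

\section{Potential theory under conformal approximation}\label{potential}

\subsection{Conformal approximation}

Let $\Sigma$ be a compact connected oriented smooth Riemannian surface, with distance $d$. It may have a smooth boundary, at which Brownian motion is reflected. Let $\G_n$ be networks as above, embedded in $\Sigma$ with piecewise smooth edges. We assume that, for some $h_n\to0$, every edge has diameter at most $h_n$ and every point is within $h_n$ of a vertex. A \emph{boundary vertex} is one which lies on $\partial\Sigma$, or is joined to it by an arc of diameter at most $h_n$ meeting $\G_n$ nowhere else.

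We say that $(\G_n)$ \emph{conformally approximates} $\Sigma$ if the following hold whenever vertices $x_n$ converge to a point $x$.
\begin{enumerate}
\item[(A1)] The walk from $x_n$, interpolated along the edges and suitably reparameterized, can be coupled with Brownian motion from $x$ so as to converge to it in probability, uniformly on bounded time intervals.
\item[(A2)] If $x\in\partial\Sigma$ and $r>0$, the walk reaches a boundary vertex before leaving the ball $B(x,r)$ with probability tending to one.
\end{enumerate}
This is the first of the two definitions in \cite[Section 4.1]{KK}, with the behavior at the boundary made explicit. On a closed surface (A2) is void. Quantities attached to $\G_n$ carry an index $n$.

The next lemma uses planarity in the manner of \cite{YY}.

\begin{lemma}\label{beurling}
For all small $r,\eps>0$ there is $\delta>0$ such that, for large $n$, the following hold for all vertices with $d(x,y)\le\delta$.
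\begin{enumerate}
\item[(a)] If a connected subgraph contains $x$ and leaves $B(x,r)$, then the walk from $y$ hits it before leaving $B(x,r)$ with probability at least $1-\eps$.
\item[(b)] If $h\ge0$ is harmonic in $B(x,r)$, then $h(y)\ge(1-\eps)h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by compactness it suffices to show that the probability tends to one when $x_n,y_n\to z$. If $z$ is interior, then before leaving $B(z,r/2)$ Brownian motion from $z$ almost surely goes around $z$ and crosses its own path, in a way which is stable under small uniform perturbations. By (A1) the walk then separates $x_n$ from the complement of $B(x_n,r)$, with probability tending to one.

If $z\in\partial\Sigma$, then at some small scale Brownian motion hits $\partial\Sigma$ on one side of $z$ and crosses a half-annulus to the other side. By (A2) and the strong Markov property, with high probability the walk visits boundary vertices near both ends of this crossing. So it again separates $x_n$ from the complement of the ball. In both cases the walk meets the subgraph.

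For (b), the component of $x$ in $\{h\ge h(x)\}$ leaves $B(x,r)$ by the maximum principle. Apply (a) and optional stopping.
\end{proof}

Call a set \emph{solid} if it is a finite nonempty union of compact connected sets, none reduced to a point. We write $K_n\Rightarrow K$ if $K_n$ converges to $K$ in the Hausdorff sense and is a union of a bounded number of connected subgraphs of $\G_n$ with diameters bounded below. The limit is then solid, and every sequence of such unions has a convergent subsequence.

By (a), nearby vertices are joined by paths of small diameter. Hence every solid $K$ is the limit of some $K_n\Rightarrow K$ containing all the vertices in $K$. A \emph{disk} is a closed ball of small radius, and disks are always approximated in this way.

If $K_n\Rightarrow K$, then in the coupling (A1) the hitting time of $K_n$ converges in probability to that of $K$. Indeed, the walk cannot hit $K_n$ while the Brownian motion is away from $K$, and by (a) it hits $K_n$ soon after coming close. The same holds for successive hitting times of several sets. We refer to this as the \emph{convergence of hitting times}.

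For $s>0$ let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which the walk is at distance at least $s$ from its position at $\tau_j$. The steps between $\tau_j$ and $\tau_{j+1}$ form the $j$th \emph{$s$-stage}. For large $n$ a stage has diameter at most $3s$. Also, from any vertex the walk hits $K_n$ within a bounded number of stages with probability at least $1/2$. So the number of $s$-stages before $T_{K_n}$ has an exponential tail, uniformly in the starting point and in large $n$.

\subsection{Conductances}

For disjoint solid sets let $\Cc(A,B)=1/R(A,B)$ be the infimum of $\int|\nabla f|^2$ over functions equal to $0$ near $A$ and $1$ near $B$.

\begin{lemma}\label{cond}
There are numbers $\sigma_n>0$ such that $\Cc_n(A_n,B_n)/\sigma_n\to\Cc(A,B)$ whenever $A_n\Rightarrow A$, $B_n\Rightarrow B$ and $A\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Fix disjoint disks $A^0,B^0$. A \emph{tour} starts in $A_n^0$ and lasts until the walk has visited $B^0_n$ and then $A^0_n$. Let $N^n_j$ be the number of crossings from $A_n$ to $B_n$ during $j$ tours. Then $q_n=\Cc_n(A_n,B_n)/\Cc_n(A^0_n,B^0_n)$ is the almost sure limit of $N_j^n/j$. Under concatenation of two paths, crossing numbers add up to an excess of $0$ or $1$. Hence
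\[
\min_{x\in A^0_n}\E_xN_j^n\le jq_n\le\max_{x\in A^0_n}\E_xN^n_j+1 .
\]
For Brownian motion the crossing rate is also proportional to $\Cc$, by the description of the equilibrium measure through last exits \cite{Ch}. The endpoints of successive tours form a chain which satisfies Doeblin's condition, by Harnack's inequality. So $\E_xN_j/j\to q=\Cc(A,B)/\Cc(A^0,B^0)$ uniformly in $x$.

By the convergence of hitting times and the exponential tails, $\limsup_n|\E_{x_n}N^n_j-\E_xN_j|\le1$ when $x_n\to x$. The error allows for a crossing which ends together with the last tour. Letting $j\to\infty$ gives $q_n\to q$. Take $\sigma_n=\Cc_n(A_n^0,B_n^0)/\Cc(A^0,B^0)$.
\end{proof}

Multiplying all conductances by a constant changes none of the probability measures we study. \emph{From now on we normalize them so that $\sigma_n\to1$.}

\subsection{The loop measure}

Let $m$ be the Brownian loop measure of $\Sigma$ \cite{LW,LeJ}. Paths and loops carry the uniform distance modulo reparameterization. Measures on loops converge \emph{vaguely} if the integrals converge for all bounded continuous functions vanishing on loops of small diameter.

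Results close to the next lemma appear in \cite{BLR,Pa}. We prove the version we need.

\begin{lemma}\label{soup}
Let $K_n\Rightarrow K$. The restriction of $m_n$ to loops avoiding $K_n$ converges vaguely to the restriction of $m$ to loops avoiding $K$. For $r,s>0$ the latter gives finite mass to $\{\diam\ge r\}$, and on this set the number of $s$-stages is square integrable.
\end{lemma}

\begin{proof}
Using a partition of unity, we may take test functions supported on loops which enter the interiors of two fixed disjoint disks $A,B$. Put $t=d(A,B)/3$.

Consider cyclic chains $(\eta_1,\dots,\eta_{2k})$ of paths, in which the odd ones start in $A_n$ and stop on hitting $B_n$, and the even ones do the opposite. Let $\Pi^n_k$ weight a chain by the product of its transition probabilities. On loops with $k$ crossings, $m_n$ is the image of $\Pi_k^n/k$. The same holds for $m$, with Brownian Poisson kernels; compare \cite[Section 2]{Du}. To see this, root the loop uniformly in the time spent going from $A$ to $B$, and apply the strong Markov property.

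\emph{Domination.} Apply Lemma \ref{beurling}(b) on a finite net. We obtain a measure $\pi_A$ on $A_n$, of mass bounded in $n$, such that $H_{A_n}(z,\cdot)\le\pi_A$ whenever $d(z,A)\ge t$. There is a similar measure $\pi_B$. Follow the chain until $\eta_{2k}$ has moved a distance $t$. Under $\Pi_k^n$, the law of this initial part is dominated by that of the walk started from $\pi_A$. The same is true of the cyclic shifts of the chain. This has three consequences.

First, $(\Pi^n_k)_n$ is bounded and tight. Second, each round trip hits $K_n$ with probability bounded below, so the chains avoiding $K_n$ have mass at most $Cq^k$ with $q<1$. Together with the exponential tails for stages, this bound for Brownian motion proves the last sentence of the lemma. Third, by Lemma \ref{beurling}(a), the chains which come within $\delta$ of $K_n$ without hitting it have small mass when $\delta$ is small and $n$ is large. It is therefore enough to show that $\Pi_k^n\to\Pi_k$ weakly for each $k$.

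\emph{Convergence.} Take bounded Lipschitz functions $f_i\ge0$ on paths. The integral of $\prod f_i(\eta_i)$ is $\Tr(H^{f_1}\cdots H^{f_{2k}})$, where $H^f(a,b)=\E_a[f(\eta);\,\eta\text{ ends at }b]$. Say that $\eta$ goes from $A_n$ to $B_n$, so that $H^f(a,b)\le C\pi_B(b)$. Evaluating $f$ only on the part of $\eta$ after it leaves $B(a,r)$ changes $H^f$ by $O(r)\pi_B(b)$. It also makes $H^f$ a nonnegative harmonic function of the starting point in that ball. By Lemma \ref{beurling}(b), for every $\eps>0$ there is $\delta>0$ such that, for large $n$,
\[
|H^f(a,b)-H^f(a',b)|\le\eps\,\pi_B(b)\qquad\text{when }d(a,a')\le\delta .
\]
Take a continuous partition of unity $(u_j)$ with supports of diameter less than $\delta$, and points $z_j$ in these supports. Replacing each $H^{f_i}(a,b)$ by $\sum_ju_j(a)H^{f_i}(z_j,b)$ changes the trace by $O(\eps)$. The new trace is a fixed polynomial in the numbers $\E_{z_j}[f_i(\eta)u_{j'}(\text{end of }\eta)]$, which converge. The same approximation applies to $\Pi_k$, and the result follows.
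\end{proof}

By inclusion-exclusion, $m_n(A_n,B_n;K_n)\to m(A,B;K)<\infty$ whenever the three sets converge in the sense of $\Rightarrow$ and $A\cap B=\emptyset$.

\subsection{The interaction}

For disjoint solid sets and an interior point $z\notin A\cup B$, define
\begin{equation}\label{psi}
\psi(A,B)=\lim_{\delta\to0}\frac{\log(1/\delta)}{2\pi}\,e^{-m(A,B;B(z,\delta))} .
\end{equation}
Put $\psi(A,B)=0$ if $A$ meets $B$, and $\psi(A,\emptyset)=1$. On the sphere $\psi=\frac1{2\pi}e^{-\Lambda^*}$, where $\Lambda^*$ is the normalized loop measure of Field and Lawler \cite{FL}.

\begin{lemma}\label{psiconv}
The limit \eqref{psi} exists, is positive and finite, and does not depend on $z$. If $A_n\Rightarrow A$ and $B_n\Rightarrow B$, then $\psi_n(A_n,B_n)\to\psi(A,B)$. Moreover, for each $\eps>0$ there is $C$ such that for large $n$ and all nonempty vertex sets $A,B$:
\begin{enumerate}
\item[(a)] if $d(A,B)\ge\eps$, then $R_n(A,B)\ge1/C$ and $\psi_n(A,B)\ge R_n(A,B)/C$;
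\item[(b)] if both contain connected subgraphs of diameter at least $\eps$, then $R_n(A,B)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A\cap B=\emptyset$, and let $D=B(z,\delta)$. Computing $\psi_n(B_n,A_n\cup D_n)$ in two ways with \eqref{restr}, we find
\[
\psi_n(A_n,B_n)=\psi_n(D_n,B_n)\exp\big(m_n(D_n,B_n;A_n)-m_n(A_n,B_n;D_n)\big).
\]
By Lemmas \ref{chi} and \ref{beurling}(b), $\psi_n(D_n,B_n)/R_n(D_n,B_n)$ is close to one when $\delta$ is small and $n$ is large. Since points are polar, $m(D,B;A)\to0$ as $\delta\to0$. Hence the upper and lower limits of $\psi_n(A_n,B_n)$ are both within a factor $1+o(1)$ of $R(D,B)e^{-m(A,B;D)}$ as $\delta\to0$. As $R(D,B)\sim\frac1{2\pi}\log(1/\delta)$, both limits exist and they agree.

If (a) or (b) fails, pass to a subsequence along which the sets converge. For (a) enlarge them to disjoint finite unions of disks, and for (b) shrink them to connected sets with disjoint solid limits. Monotonicity of $R_n$ and of $\psi_n/R_n$ then contradicts the convergence already proved.

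Finally let $z\in A\cap B$. Along a subsequence choose connected $A'_n\subset A_n$ with a solid limit $A'\not\ni z$. By \eqref{restr} and (b), $\psi_n(A_n,B_n)\le Ce^{-m_n(A_n,B_n;A_n')}$. Small Brownian loops which separate $z$ from the outside of a small ball meet both $A$ and $B$, and they have infinite total mass. By Lemma \ref{soup}, $m_n(A_n,B_n;A'_n)\to\infty$.
\end{proof}

Consequently \eqref{restr} and the inequality $\psi\le R$ also hold for solid sets in $\Sigma$.

\section{Scaling limits for graphs on surfaces}\label{scaling}

Let $\Omega_1$ be the space of unoriented simple loops in $\Sigma$. Let $\Omega$ be the space of finite families of pairwise disjoint simple loops. As in \cite{KK}, two families are close if they have the same size and can be matched into close pairs. We first prove that $\lambda_n$ converges, by tightness and uniqueness, and then use \eqref{W} to pass to CRSFs.

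\subsection{Tightness}

\begin{prop}\label{tight}
Every subsequence of $(\lambda_n)$ has a further subsequence which converges vaguely on $\Omega_1$. Any limit $\lambda$ satisfies $\lambda(\diam>r)\le Cr^{-2}$. It gives no mass to loops through a given point, and hence none to loops of positive area.
\end{prop}

\begin{proof}
Cover $\Sigma$ by $O(r^{-2})$ balls $B(z_i,r/8)$. For large $n$, a cycle of diameter at least $r$ has, for some $i$, vertices in $B(z_i,r/8)$ and outside $B(z_i,r/4)$. The continuous conductance between these two sets is bounded uniformly in $r$. Proposition \ref{key} and Lemma \ref{cond} give $\limsup_n\lambda_n(\diam\ge r)\le Cr^{-2}$. In the same way, for every $z$,
\[
\lim_{\delta\to0}\limsup_n\lambda_n\{\diam\gamma\ge r,\ \gamma\text{ meets }B(z,2\delta)\}=0 .
\]
It remains to show that, for fixed $z,r,\delta$, the restrictions of $\lambda_n$ to cycles of diameter at least $r$ avoiding $B(z,2\delta)$ are tight in the space of closed curves, and that their limits are carried by simple loops.

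Let $K=B(z,\delta)$, and start a walk at distance about $2\delta$ from $z$. For the cycles in question, $\psi_n(\gamma,K_n)$ is bounded below by Lemma \ref{psiconv}(a). So is the probability of hitting $\gamma$ before $K_n$, by compactness and the convergence of hitting times. By Lemma \ref{erased}, $\lambda_n$ is thus at most a constant times the intensity of the cycles erased by this walk before $T_{K_n}$.

Let $J_s$ be the number of $s$-stages of the walk, and let $L_t$ be its loop-erasure at time $t$. The path $L_t$ consists of steps of the walk in chronological order. So each erased cycle is a concatenation of at most $J_s$ arcs of diameter at most $3s$, one for each stage. A cycle of diameter greater than $6s$ involves at least three stages, and it uses up all the remaining steps of a middle one. There are therefore at most $J_{r/7}$ erased cycles of diameter at least $r$.

Since $J_{r/7}$ is bounded in $L^2$, an event of small probability makes a small contribution to the intensity. Curves which for each $j$ can be cut into at most $N_j$ arcs of diameter $2^{-j}$ form a precompact set \cite{AB}. Tightness follows, even for the cycles seen as paths starting at their base point.

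For simplicity of the limits we adapt Schramm's argument on quasi-loops \cite{Sc}. For $a>0$ let $Q(a,\eps)$ be the event that some $L_t$ contains vertices $u,w,v,w'$, in this order, with
\[
d(u,v)\le\eps,\qquad d(u,w)\ge a,\qquad d(v,w')\ge a .
\]
If a closed path on $[0,1]$ with no interval of constancy is not simple, it takes the same value at two times in $[0,1)$. Then for some $a>0$ and every $\eps$, all nearby cycles contain such a pattern. So it suffices to show that $\lim_{\eps\to0}\limsup_n\P(Q(a,\eps))=0$.

Take $s=a/20$ and $\eps<s$. For $j<i$, let $\beta_{ij}$ be the arc of $L_{\tau_i}$ which begins at its first vertex added during stage $j$, and ends on first reaching distance $5s$ from that vertex, if such an arc exists. It is determined at time $\tau_i$.

On $Q(a,\eps)$, let $u$ be added during stage $j$ and $v$ during stage $i$. Then $w$ is added during a stage strictly between them. So $\beta_{ij}$ exists, contains $u$, and ends before $w$. Since $w$ is not erased by time $t$, the walk avoids $\beta_{ij}$ during $[\tau_i,t]$. Yet in this interval it comes within $\eps$ of $\beta_{ij}$, and afterwards moves a distance $a/2$. For fixed $i,j$ this has small probability by Lemma \ref{beurling}(a). As $J_s$ is tight, a union bound concludes the proof.
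\end{proof}

\subsection{Uniqueness}

The next lemma is Cai's Green function test \cite{Cai}, in a form suited to surfaces.

\begin{lemma}\label{unique}
Let $K$ be solid. A finite measure $\mu$ on the simple loops in $U=\Sigma\setminus K$ is determined by the numbers $\int\phi^K(\gamma,S)\,\mu(d\gamma)$, where $S\subset U$ is solid or empty.
\end{lemma}

\begin{proof}
Let $D\subset U$ be a disk and $x$ a point in its interior. Run Brownian motion from $x$ until it hits $K$, and keep the path up to its last visit to $D$. Let $q_{x,D}(\gamma)$ be the probability that this path avoids $\gamma$. Thus $1-q_{x,D}(\gamma)$ is the probability of hitting $\gamma$ and then $D$ before $K$. By the convergence of hitting times, the discrete analog of $q_{x,D}$ converges to it when $\gamma_n\Rightarrow\gamma$.

Take $k$ pairs $(x_i,D_i)$, with repetitions allowed. Given its endpoint, each discrete path is a bridge, so Lemma \ref{probe} provides a random set $S_n$. The endpoint of the $i$th path is within $h_n$ of the complement of $D_i$. Hence $S_n$ is a union of $k$ connected sets with diameters bounded below. By Lemma \ref{beurling}(a) the paths are unlikely to come close to $K_n$ before their last visit to $D_i$. Along a subsequence, and in a suitable coupling, we thus have $S_n\Rightarrow S\subset U$ almost surely. By \eqref{restr}, Lemma \ref{psiconv} and bounded convergence,
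\[
\E\,\phi^K(\gamma,S)=\prod_{i=1}^kq_{x_i,D_i}(\gamma)\qquad\text{for every simple loop }\gamma\subset U .
\]
So the given numbers determine all mixed moments under $\mu$ of the bounded functions $q_{x,D}$, and hence their joint distribution.

Restrict $x$ and $D$ to countable dense families. If $D$ is disjoint from $\gamma$, then $\inf_xq_{x,D}(\gamma)>0$. If the interior of $D$ contains a point of $\gamma$, then $q_{x,D}(\gamma)\to0$ as $x$ tends to that point. So these functions determine the trace of $\gamma$, and thus $\gamma$. A countable family of Borel functions separating the points of a standard Borel space generates its $\sigma$-field. The lemma follows.
\end{proof}

\subsection{Convergence of the cycle measure}

\begin{theorem}\label{cycle}
For every conformally approximating sequence, $\lambda_n$ converges vaguely on $\Omega_1$ to a measure $\lambda$ which depends only on the conformal structure of $\Sigma$. It is the unique measure on $\Omega_1$ such that
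\begin{equation}\label{star}
\int\omega(\gamma)^2\,\psi(\gamma,K)\,\lambda(d\gamma)=\frac12\int_{\ell\cap K=\emptyset}\omega(\ell)^2\,m(d\ell)
\end{equation}
for every solid $K$ and every smooth closed one-form $\omega$ on a neighborhood of the closure of $\Sigma\setminus K$.
\end{theorem}

\begin{proof}
On loops avoiding $K$, the function $\omega(\ell)$ is locally constant and vanishes if $\ell$ is small. For small $s$ it is bounded by a constant times the number of $s$-stages. So the right-hand side of \eqref{star} is finite by Lemma \ref{soup}.

Let $\lambda$ be a subsequential limit, and put
\[
a(t)=\int(2-2\cos t\omega(\gamma))\,\psi(\gamma,K)\,\lambda(d\gamma),\qquad
b(t)=\int_{\ell\cap K=\emptyset}(1-\cos t\omega(\ell))\,m(d\ell).
\]
Let $a_n,b_n$ be the discrete analogs, for some $K_n\Rightarrow K$ containing the vertices in $K$. By \eqref{W} and the monotonicity of $\psi_n$, the left-hand side of \eqref{forman} for $t\omega$ lies between $1+a_n$ and $e^{a_n}$. Lemmas \ref{soup} and \ref{psiconv} allow us to pass to the limit, and we get $\log(1+a)\le b\le a$. As $t\to0$ we have $b\to0$, hence $a\to0$ and $a/b\to1$ unless both vanish. Dividing by $t^2$ gives \eqref{star}, by Fatou's lemma and the bound $2-2\cos x\le x^2$.

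Now let $\lambda$ be any measure satisfying \eqref{star}. Apply \eqref{star} to the sets $K\cup S$. By \eqref{restr} and Lemma \ref{unique}, this determines the finite measure $\omega^2\psi(\cdot,K)\lambda$. Hence $\lambda$ is determined on the loops avoiding $K$ with $\omega(\gamma)\ne0$.

Every simple loop is homologically nontrivial in the complement of one or two interior disks which it avoids. Indeed, if it bounds a subsurface, remove a disk from each subsurface that it bounds. So countably many pairs $(K,\omega)$ cover $\Omega_1$, and $\lambda$ is unique. Convergence follows from Proposition \ref{tight}. Conformal invariance follows because $m$ and $\psi$ are conformally invariant.
\end{proof}

\subsection{Convergence of the CRSF measures (proof of main statement)}

A \emph{weight} is a bounded continuous function $\alpha\ge0$ on the simple loops of zero area. The indicator of noncontractible loops is a weight.

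So is $2-2\cos\theta$ for a smooth $U(1)$-connection, and $2-\Tr w$ for a smooth $\mathrm{SU}(2)$-connection with holonomy $w$. Indeed, the conjugacy classes of the holonomies around the two sides of an annulus differ by at most a constant times its area. A simple loop of zero area has annular neighborhoods of arbitrarily small area, so these functions extend continuously from piecewise smooth loops. They are $O(\diam^4)$. By \eqref{star}, the core loops of any interior annulus have positive mass. Hence $\int\alpha\,d\lambda>0$ as soon as some smooth simple loop has nontrivial holonomy.

We consider two cases. In the \emph{wired case}, the CRSF is wired on $K_n\Rightarrow K$. In the \emph{free case}, $K_n=K=\emptyset$ and we assume $\int\alpha\,d\lambda>0$. Put $\alpha(\Gamma)=\prod_{\gamma\in\Gamma}\alpha(\gamma)$. The cycles of the CRSF have law
\[
\P^n_\alpha=\alpha W^{K_n}_n/Z_n,
\]
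where $Z_n$ is the total mass of $\alpha W^{K_n}_n$. Let $W^K$ be the image in $\Omega$ of the measure
\begin{equation}\label{Wcont}
\sum_k\frac1{k!}\prod_{j=1}^k\psi(\gamma_j,K\cup\gamma_1\cup\dots\cup\gamma_{j-1})\,\lambda(d\gamma_j),
\end{equation}
where $k\ge0$ in the wired case and $k\ge1$ in the free case. Let $Z\in(0,\infty]$ be the mass of $\alpha W^K$.

Fix $r_0=\diam(\Sigma)/10$. If $\diam\gamma\le r_0$, let $\rho_n(\gamma)$ be the resistance between $\gamma$ and the set $\gamma^{\rm far}$ of vertices at distance at least $r_0$ from it. For larger cycles put $\rho_n(\gamma)=1$. The set $\gamma^{\rm far}$ contains a connected subgraph of diameter at least $r_0$. By Lemma \ref{psiconv}, for large $n$, $\rho_n$ is bounded below, and is bounded above on $\{\diam\ge r\}$ for each $r$. Define
\[
\delta_n(r)=\sum_{\diam\gamma\le r}\alpha(\gamma)\lambda_n(\gamma)\times\begin{cases}\rho_n(\gamma)&\text{in the free case,}\\ \psi_n(\gamma,K_n)&\text{in the wired case.}\end{cases}
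\]

\begin{theorem}\label{main}
For every conformally approximating sequence and every weight $\alpha$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\P^n_\alpha$ converges weakly to a probability measure on $\Omega$.
\item[(ii)] $\lim_{r\to0}\limsup_n\delta_n(r)=0$.
\item[(iii)] $Z<\infty$ and $Z_n\to Z$.
\end{enumerate}
When they hold, the limit is $\P_\alpha=\alpha W^K/Z$.
\end{theorem}

Condition (ii) is automatic if $\alpha$ vanishes on small loops. In particular, when $\Sigma$ is not simply connected, $\P^n_{nonc}$ converges for every conformally approximating sequence. The proof of the theorem needs one more estimate.

\begin{lemma}\label{rho}
For each $\eps>0$ there is $C$ such that for large $n$, all cycles $\gamma,\gamma'$ and all nonempty sets $B$:
\begin{enumerate}
\item[(a)] $R_n(\gamma,\gamma')\le C\max(\rho_n(\gamma),\rho_n(\gamma'))$;
\item[(b)] $R_n(\gamma,B)\le C\rho_n(\gamma)$ if $B$ contains a connected subgraph of diameter at least $\eps$;
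\item[(c)] $\psi_n(\gamma,B)\ge\rho_n(\gamma)/C$ if $d(\gamma,B)\ge\eps$ and $\diam\gamma\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\eps\le r_0$. Call a connected subgraph \emph{long} if it has diameter at least $\eps$. Let $h$ be the potential equal to $0$ on a set $A$ and $1$ on a disjoint set $A'$. Let $E$ be a set with $d(A,E)\ge\eps$.

If $h\ge1/3$ on $E$, the test function $\min(3h,1)$ gives $R_n(A,A')\le9R_n(A,E)$. Otherwise, by the minimum principle, $\{h<1/3\}$ contains a path from $E$ to $A$, which is long. The same alternative holds for $A'$ and $\{h>2/3\}$. If both $\{h<1/3\}$ and $\{h>2/3\}$ contain long subgraphs, then $R_n(A,A')\le C$ by Lemma \ref{psiconv}(b).

For (a) and (b), apply this to each cycle of diameter at most $r_0$, with its far set as $E$. Larger cycles, and the set $B$ in (b), already contain long subgraphs. For (c), take $A=\gamma$, $A'=\gamma^{\rm far}$ and $E=B$. We get $\rho_n(\gamma)\le\max(9R_n(\gamma,B),C)$, and Lemma \ref{psiconv}(a) concludes.
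\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only values of $r$ with $\lambda(\diam=r)=0$. Write $Z_n=Z_n(r)+Y_n(r)$, where $Z_n(r)$ is the contribution of the families all of whose loops have diameter greater than $r$.

\emph{Large loops.} Consider such families with $k$ loops. By Lemma \ref{psiconv}, the densities in \eqref{W} with respect to $\lambda_n^{\otimes k}$ are at most $C_r^k$, and they converge along every convergent sequence of $k$-tuples of loops. The factor $1/k!$ makes the sum over $k$ converge uniformly. By Theorem \ref{cycle}, the restriction of $\alpha W_n^{K_n}$ to these families converges weakly to that of $\alpha W^K$. In particular $Z_n(r)$ has a finite limit, which increases to $Z$ as $r\to0$.

We show next that (i) and (iii) are both equivalent to
\begin{equation}\label{Y}
\lim_{r\to0}\limsup_nY_n(r)=0 .
\end{equation}
If \eqref{Y} holds then $Z_n$ is bounded, and (iii) follows. Clearly (iii) implies \eqref{Y}, and together they give $\P^n_\alpha\to\P_\alpha$. Conversely assume (i). The families containing a loop of diameter at most $r$ form closed sets which decrease to the empty set. So $\lim_r\limsup_nY_n(r)/Z_n=0$. For some $r$ we then have $Z_n\le2Z_n(r)$ for large $n$. Thus $Z_n$ is bounded, and \eqref{Y} holds. It remains to compare $Y_n$ with $\delta_n$.

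\emph{Wired case.} Counting only single loops gives $Y_n(r)\ge\delta_n(r)$. Monotonicity of $\psi_n$ gives
\[
Y_n(r)\le\delta_n(r)\exp\sum_\gamma\alpha(\gamma)\lambda_n(\gamma)\psi_n(\gamma,K_n).
\]
Under (ii) the sum is bounded in $n$. So (ii) is equivalent to \eqref{Y}.

\emph{Free case.} Order $\Gamma$ so that $\gamma_1$ has the least value of $\rho_n$. For $j\ge2$, Lemmas \ref{chi} and \ref{rho}(a) give
\[
\psi_n(\gamma_j,\gamma_1\cup\dots\cup\gamma_{j-1})\le R_n(\gamma_j,\gamma_1)\le C\rho_n(\gamma_j).
\]
Also $1\le C\rho_n(\gamma_1)$. Hence $Y_n(r)\le C\delta_n(r)\exp\big(C\sum_\gamma\alpha\lambda_n\rho_n\big)$, and (ii) implies \eqref{Y}.

For the converse, recall that $\alpha\lambda$ is nonzero and does not charge loops through a given point. By compactness of $\Sigma$ there is $\eps\in(0,r_0)$ such that, for large $n$ and every $z$, the cycles of diameter greater than $\eps$ avoiding $B(z,2\eps)$ have $\alpha\lambda_n$-mass at least $\eps$. For $r<\eps$, count the families made of one cycle $\gamma$ of diameter at most $r$ and one such cycle, for a point $z\in\gamma$. Lemma \ref{rho}(c) gives $Y_n(r)\ge\eps\,\delta_n(r)/C$.
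\end{proof}

\subsection{Approximations of bounded energy}

The \emph{energy} of $\G_n$ is $E_n=\sum_ec(e)\diam(e)^2$, with the conductances normalized as above.

\begin{corollary}\label{energy}
For all $n$ and $r>0$ we have $\lambda_n(\diam\ge r)\le CE_nr^{-2}$, where $C$ depends only on $\Sigma$. Suppose that $E_n$ is bounded, that $\rho_n(\gamma)\le C(\diam\gamma)^{-\beta}$ for some $\beta\ge0$, and that $\alpha=O(\diam^p)$ with $p>2+\beta$. Then $\P^n_\alpha\to\P_\alpha$ in both the free and the wired case.
\end{corollary}

\begin{proof}
Deleting an edge $e$ from the cycle of a CRST leaves a spanning tree, so $\lambda_n(\gamma\ni e)\le c(e)$. The cycles containing an edge of diameter at least $r/10$ thus have mass at most $100E_nr^{-2}$.

Cover $\Sigma$ by balls $B(z_i,r/8)$ such that the balls $B(z_i,r/4)$ have bounded overlap. Any other cycle of diameter at least $r$ has, for some $i$, vertices in $B(z_i,r/8)$ and outside $B(z_i,r/4)$. Test functions which are $8/r$-Lipschitz show that the corresponding conductances sum to at most $CE_nr^{-2}$. Proposition \ref{key} gives the first claim. Summing over dyadic scales, and using Lemma \ref{rho}(b) in the wired case, we get $\delta_n(r)\le Cr^{p-2-\beta}$.
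\end{proof}

For connections, any $\beta<2$ is sufficient. We will use two examples.

The first is the $n\times n$ grid on a square, with conductance $1/2$ on the sides and $1$ elsewhere, mapped conformally onto a Riemannian disk. The second is the union of two $n\times n$ grids glued along their boundaries, with unit conductances, mapped conformally onto a sphere. In both cases the walk is the image of the walk on $\mathbb Z^2$ under a folding, so (A1) and (A2) hold, and $\sigma_n\to1$. The conformal maps behave like $z^2$ at the corners and are therefore Lipschitz. Hence $E_n$ is bounded, and the usual resistance estimate on $\mathbb Z^2$ gives $\rho_n(\gamma)\le C\log(2+1/\diam\gamma)$.

\subsection{The CRST measure}

Let $\Sigma$ be a topological disk with Gaussian curvature $\Kk\not\equiv0$. Let $G$ be its Dirichlet Green function, with singularity $-\frac1{2\pi}\log d(x,y)$, and let $\theta(\gamma)$ be the integral of $\Kk$ inside $\gamma$. Then $\P^n_{LC^0}=\theta^2\lambda_n/Z_n^0$, where $Z^0_n=\sum_\gamma\theta(\gamma)^2\lambda_n(\gamma)$. Let $\Omega_1^*$ be $\Omega_1$ together with the constant loops.

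\begin{theorem}\label{LC0}
We have $\lambda\{\gamma\text{ surrounds }x\text{ and }y\}=G(x,y)$ for interior points $x\neq y$, and
\[
Z^0:=\int\theta^2\,d\lambda=\iint G(x,y)\Kk(x)\Kk(y)\,dx\,dy\in(0,\infty).
\]
Put $\P_{LC^0}=\theta^2\lambda/Z^0$.
\begin{enumerate}
\item[(a)] For every conformally approximating sequence, $\liminf Z^0_n\ge Z^0$. If $Z^0/Z_n^0\to p$, then every subsequential limit of $\P^n_{LC^0}$ on $\Omega^*_1$ is the sum of $p\,\P_{LC^0}$ and a measure on constant loops. In particular $\P^n_{LC^0}\to\P_{LC^0}$ if and only if $Z_n^0\to Z^0$.
\item[(b)] If $E_n$ is bounded, then $\P^n_{LC^0}\to\P_{LC^0}$ weakly on $\Omega_1$, and $\P^n_{LC^0}(\diam\le r)\le Cr^2$ for all $r$ and all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\lambda$ is universal, we may compute it on the square grid. Under planar duality, a CRST whose cycle surrounds two faces $f,f'$ becomes a two-component spanning forest separating $f,f'$ from the outer face. Hence $\lambda_n\{\gamma\text{ surrounds }f,f'\}$ is the Dirichlet Green function of the dual grid, as observed in \cite{KKW}. This converges to $G$. The loops surrounding $x$ and $y$ have diameter bounded below, and $\lambda$ does not charge loops through $x$ or $y$. The first formula follows from Theorem \ref{cycle}. The second follows by Fubini's theorem, and $Z^0>0$ because $G$ is positive definite.

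By Theorem \ref{cycle}, $\theta^2\lambda_n\to\theta^2\lambda$ vaguely, which gives (a). For (b), we have $\theta^2=O(\diam^4)$. Summing the first bound of Corollary \ref{energy} over dyadic scales, the cycles of diameter at most $r$ contribute at most $CE_nr^2$ to $Z^0_n$.
\end{proof}

\subsection{An example}\label{example}

Conformal approximation by itself does not control small cycles. Start from the square grid on the disk. Inside one face, in a region where $\Kk\ne0$, attach a small triangle $t_n$ to the graph by a single vertex. Give its three edges conductance $C_n$.

The walk is only changed by excursions in $t_n$, so the new sequence is still conformally approximating. The normalization is unchanged, as is $\lambda_n$ on the old cycles, while $\lambda_n(t_n)=C_n/3$. Choose $C_n$ so that $C_n\theta(t_n)^2/3$ tends to any given $a\in(0,\infty]$. If $t_n$ tends to a point $z$, then
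\[
\P^n_{LC^0}\to\frac{Z^0\,\P_{LC^0}+a\,\delta_z}{Z^0+a}.
\]
Moreover $\rho_n$ is bounded below, so condition (ii) fails for $\alpha=2-2\cos\theta$, and $\P^n_{LC}$ has no limit on $\Omega$. This last conclusion holds on any surface which is not flat.

The second definition in \cite[Section 4.1]{KK} asks that the transfer impedances between distant edges be asymptotic to derivatives of the Green function. It does not exclude the example either. Suppose that $\Kk(z)\ne0$ at a point $z$ of the free boundary, and take a thin triangle near $z$ whose three sides are asymptotically normal to $\partial\Sigma$. The impedances between $t_n$ and the other edges vanish, as does the normal derivative of the Neumann Green function. The impedances between old edges are unchanged. So attaching $t_n$ preserves that condition too.

\section{Properties of the measures}\label{properties}

\subsection{Restriction property and $\SLE_2$}

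For a domain $U$ in the interior of $\Sigma$ with solid complement, put $\nu_U=\psi(\cdot,\Sigma\setminus U)\,\lambda$. This is a measure on the simple loops in $U$.

\begin{theorem}\label{sle}
The measure $\nu_U$ depends only on the conformal structure of $U$, and not on the ambient surface. On the sphere, $\lambda$ is a constant multiple of the $\SLE_2$ loop measure.
\end{theorem}

\begin{proof}
Let $U'$ be a smooth annulus relatively compact in $U$, and take $\omega$ with period one around it. By \eqref{star} and Lemma \ref{unique}, the restriction of $\nu_{U'}$ to the core loops of $U'$ is determined by the Brownian loop measure in $U'$, which is conformally invariant. By \eqref{restr}, the density of $\nu_{U'}$ with respect to $\nu_U$ is positive on these loops, and is a function of the Brownian loop measure in $U$. Countably many such annuli have among their core loops all the simple loops of $U$. This proves the first claim.

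On the sphere, it follows that the measures $\one_{\gamma\subset U}\,e^{-\Lambda^*(\gamma,\partial U)}\lambda(d\gamma)$ are carried to one another by conformal maps between domains $U$ conformally equivalent to the disk. Baverez and Jego \cite[Theorem 1.3]{BJ} proved that a nonzero locally finite Borel measure on Jordan curves with this property is a multiple of the $\SLE_2$ loop measure.
\end{proof}

Every simple loop in the interior of $\Sigma$ has a neighborhood conformally equivalent to a planar annulus. On such loops $\lambda$ is therefore an explicit reweighting of the $\SLE_2$ loop measure, and \eqref{Wcont} defines the measures $\P_\alpha$ directly in terms of it. Loops touching $\partial\Sigma$ are described only through \eqref{star}.

\subsection{Size and number of the loops}

\begin{prop}
If $\alpha=O(\diam^p)$ with $p>2$, then $Z<\infty$, and $\P_\alpha$ gives probability at most $C^k/k!$ to having $k$ loops. For $\alpha=\diam^2$ in the free case, $Z=\infty$, so that $\P^n_\alpha$ converges for no approximating sequence. On a disk, $\P_{LC^0}(\diam\le r)$ is of exact order $r^2$ as $r\to0$.
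\end{prop}

\begin{proof}
The resistance between two continua of diameter at least $r$ is at most $C\log(2+1/r)$. The density in \eqref{Wcont} is symmetric, being a limit of symmetric ones. Ordering the loops by decreasing diameter, it is at most $\prod_jC\log(2+1/\diam\gamma_j)$. Since $\lambda(\diam>r)\le Cr^{-2}$, the first claim follows.

In a conformal chart take a number of order $r^{-2}$ of disjoint round annuli $U$ with radii $r$ and $2r$. By Theorem \ref{sle}, the core loops of each have the same positive $\nu_U$-mass, independent of $r$. On these loops $\psi(\gamma,\Sigma\setminus U)\le R(\gamma,\Sigma\setminus U)\le\frac{\log2}{2\pi}$. So the core loops of all the annuli together have $\lambda$-mass at least $cr^{-2}$. Summing over scales gives $\int\diam^2d\lambda=\infty$, and Theorem \ref{main} gives the second claim.

If the chart is chosen where $\Kk$ is bounded away from zero, these loops have $|\theta|\ge cr^2$. This gives the lower bound for $\P_{LC^0}$. The upper bound follows from Theorem \ref{LC0}(b).
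\end{proof}

\section{Questions}\label{questions}

\begin{enumerate}
\item For a smooth connection, $Z_n$ is a ratio of determinants. Is the series $Z$ equal to the corresponding ratio of zeta-regularized determinants?
\item What are the possible limits of the large loops when condition (ii) fails? Infinitely many small loops should act as a killing measure for the walk.
\item Is there a Loewner description of the loops of $\lambda$ which touch a free boundary?
\item Does Theorem \ref{cycle} hold for nonreversible walks? Our proofs of Proposition \ref{key} and of \eqref{star} use reversibility.
\end{enumerate}

\end{document}
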